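\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\R}{\mathcal R}
\begin{document}
\title{On the periodic Cauchy problem for the M-I spin system and its
equivalent (2+1) dimensional nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cauchy problem on the torus is studied for the M-I spin equation and for
the (2+1) dimensional nonlinear Schr\"odinger equation (NLSE) of Calogero,
Zakharov and Strachan. With both periods equal to $2\pi$, every smooth
solution that lives for a time $2\pi$, or has real analytic data, is shown to
have a Floquet discriminant independent of $y$ and $t$. Conversely, for such
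isospectral data, with any number of open gaps, both equations are linearized
exactly, provided that the periodic spectrum has no non-real multiple point.
The characteristic speeds are the critical points of the discriminant.
Existence, uniqueness, a nonlinear d'Alembert formula and the exact lifespan
follow. The repulsive NLSE has a global solution if and only if its datum is
isospectral. For the spin system and the attractive NLSE, finitely many
explicit functions of $y$ must in addition be entire. Elementary spin waves
that blow up in finite time are presented.
\end{abstract}

\section{INTRODUCTION}

The Heisenberg chain $\vec S_t=\vec S\wedge\vec S_{xx}$ and the cubic NLSE are
gauge equivalent [1], and their periodic problem is a classical subject. The
Floquet spectrum is conserved, and the motion on a regular isospectral set is
linear [2--4]. Two of the simplest integrable extensions of these equations to
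the plane are the following.

a) The M-I equation [5,6], for a unit vector $\vec S$ and a scalar $u$,
\[
\vec S_t=(\vec S\wedge\vec S_y+u\vec S)_x,\qquad
u_x=-\vec S\cdot(\vec S_x\wedge\vec S_y). \tag{1}
\]

b) The (2+1) dimensional NLSE [7--9],
\[
i\psi_t=\psi_{xy}+\varepsilon V\psi,\qquad V_x=2(|\psi|^2)_y, \tag{2}
\]
which is attractive for $\varepsilon=1$ and repulsive for $\varepsilon=-1$.

Myrzakulov, Vijayalakshmi, Syzdykova and Lakshmanan [5] established the
geometrical and gauge equivalence of Eq.~(1) and the attractive Eq.~(2). They
constructed line, curved and breaking solitons, domain walls and induced
dromions. They also wrote down a theta function solution, and left the study
of periodic solutions open. Further particular solutions have since been
obtained by Darboux transformations [10] and by reduction of the
anti-self-dual Yang--Mills equations [11], and finite-gap solutions of a
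related equation are given in [12]. We know of no result that decides which
periodic data give rise to a solution, or for how long. The one dimensional
theory does not apply directly, because the spectrum obeys the breaking
equation $\lambda_t=\lambda\lambda_y$ [5,13] and the nonlinearity loses a
$y$ derivative.

Let $\Delta(\lambda,y,t)$ be the Floquet discriminant of the linear problem in
$x$. Call a datum \emph{isospectral} if $\Delta(\lambda,y,0)$ does not depend
on $y$. We prove the following.

$1^\circ$. A periodic solution that lives for a time $2\pi$, or has real
analytic data, is isospectral (Theorem 1). Its existence thus imposes
infinitely many conditions on the datum.

$2^\circ$. For isospectral data the equations reduce to decoupled linear
transport equations in $(y,t)$, whose speeds are the zeros of
$\partial_\lambda\Delta$. This gives a unique solution and its exact lifespan
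(Theorem 2). No smallness or finite-gap assumption is made. We assume only that
$\Delta^2-4$ has no non-real multiple zero, which is automatic for the
repulsive NLSE and generic for the attractive one.

$3^\circ$. All global smooth periodic solutions are thereby classified, for
the spin system and the attractive NLSE under that assumption (Theorem 3), and
for the repulsive NLSE without exception (Theorem 4).

Several ingredients are borrowed. The recursion operator form of Eq.~(2) and
the transport of spectral data along $y+\lambda t$ go back to Calogero and
Degasperis [7]. Sweeping out an isospectral set by the flows of the
discriminant is the method of McKean and Trubowitz [14] for Hill's operator.
The critical values of $\Delta$ were used as integrals of the cubic NLSE by Li
and McLaughlin [15].

Sec.~II sets up the periodic problem, and Sec.~III carries the gauge
equivalence over to the torus. Statement $1^\circ$ is proved in Sec.~IV. The
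isospectral flows are constructed in Sec.~V and used in Sec.~VI to solve the
Cauchy problem. Secs.~VII and VIII describe the solutions of the spin system
and of the NLSE, and Sec.~IX lists what remains open.

\section{THE PERIODIC PROBLEM}

Write $\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f\,dx$, and let $I\ni0$ be a
time interval of positive length. A \emph{periodic solution} of Eq.~(1) on $I$
is a pair $(\vec S,u)$, smooth on $\mathbb R^2\times I$ and $2\pi$-periodic in
$x$ and $y$, with $\langle u\rangle=0$. A periodic solution of Eq.~(2) is a
smooth pair $(\psi,V)$, $2\pi$-periodic in $x$, with $\langle V\rangle=0$ and
\[
\psi(x,y+2\pi,t)=e^{ib}\psi(x,y,t)
\]
for some real constant $b$. The zero means fix the constants of integration in
(1) and (2). The twist $b$ is needed for the spin system. Data are always
smooth and have the same periodicity. Other periods are reached by scaling $x$
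and $y$ separately. Below, $H^s$ and $L^2$ refer to the variable $x$ alone.

The Lax pair of Eq.~(2) is
\[
\phi_x=U\phi,\qquad \phi_t=\lambda\phi_y+W\phi, \tag{3}
\]
\[
U=\frac{i\lambda}2\sigma_3+G,\qquad
G=\begin{pmatrix}0&\psi\\-\varepsilon\bar\psi&0\end{pmatrix},\qquad
W=-i\sigma_3G_y-\frac{i\varepsilon}2V\sigma_3. \tag{4}
\]
We identify $\psi$ with $G$. With $D=\partial_t-\lambda\partial_y$ and
$\nabla Z=Z_x-[U,Z]$, Eq.~(2) is equivalent to
\[
DG=\nabla W. \tag{5}
\]

Let $F$ solve $F_x=UF$ with $F=1$ at $x=0$. Define
\[
M(x)=F(x+2\pi)F(x)^{-1},\quad \Delta=\tr M,\quad N=M-\tfrac12\Delta,\quad
\rho=\tfrac14\Delta^2-1. \tag{6}
\]
The matrix $N$ is traceless, periodic in $x$ and entire in $\lambda$, and it
satisfies $\nabla N=0$ and $N^2=\rho$. A constant phase in $\psi$ conjugates
all these matrices by a constant diagonal matrix, so $\Delta$ is periodic in
$y$.

Let $\delta$ be a derivative with respect to parameters. The general traceless
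solution of $\nabla Z=\delta U$ is
\[
Z=\delta F\,F^{-1}+F\Gamma F^{-1}, \tag{7}
\]
where $\Gamma$ is traceless and independent of $x$. Comparing $Z(0)$ with
$Z(2\pi)$, we see that $Z$ is periodic exactly when
$\delta M(0)=[\Gamma,M(0)]$. The base point is arbitrary, so a periodic $Z$
satisfies $\delta M=[Z,M]$ for all $x$, and then $\delta\Delta=0$. In general,
variation of constants gives $\delta\Delta=2\pi\langle\tr N\delta U\rangle$.
In particular, writing $\Delta'=\partial_\lambda\Delta$,
\[
\Delta'=2\pi i\langle N_{11}\rangle. \tag{8}
\]

\section{GAUGE EQUIVALENCE ON THE TORUS}

With $S=\vec S\cdot\vec\sigma$, the first equation of (1) is the compatibility
condition of [5]
\[
\phi_{1x}=\frac{i\lambda}2S\phi_1,\qquad
\phi_{1t}=\lambda\phi_{1y}+\frac\lambda2(SS_y+iuS)\phi_1. \tag{9}
\]
Let $\Delta_S$ be the trace of the monodromy of the $x$ equation. Periodicity
of $u$ requires
$\langle\vec S_0\cdot(\vec S_{0x}\wedge\vec S_{0y})\rangle=0$ for all $y$, and
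we assume this of every spin datum. The local gauge transformation is that of
[5]. What has to be added is the control of periods and means.

\medskip\noindent\textbf{Proposition 1.} \emph{To a spin datum $\vec S_0$ there
correspond a real number $\alpha$ and a datum $\psi_0$ for the attractive
NLSE, which is real analytic if $\vec S_0$ is. The periodic solutions on $I$
with these data are in one-to-one correspondence, and}
\[
\Delta_S(\lambda,y,t)=\Delta(\lambda-\alpha,y+\alpha t,t). \tag{10}
\]

\noindent\emph{Proof.} Given a solution, choose a smooth
$g:\mathbb R^2\times I\to SU(2)$ with $S=g^{-1}\sigma_3g$. For
$\nu=x,y,t$ let $\frac i2a^{(\nu)}\sigma_3$ be the diagonal part of
$g_\nu g^{-1}$. The equality of the mixed derivatives of $g$ gives
\[
\partial_\nu a^{(\nu')}-\partial_{\nu'}a^{(\nu)}
=-\vec S\cdot(\vec S_\nu\wedge\vec S_{\nu'}). \tag{11}
\]
Hence $a^{(x)}dx+(a^{(y)}-u)dy$ is closed at each time. Multiplying $g$ on the
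left by a diagonal matrix, we arrange that $a^{(x)}=0$ and $a^{(y)}=u$. This
fixes $g$ up to a diagonal factor depending only on $t$. The substitution
$\phi=g\phi_1$ turns (9) into (3), with $G=g_xg^{-1}$ and with $g_tg^{-1}$ in
place of $W$. Compatibility for all $\lambda$ forces $g_tg^{-1}=W$ with
$V=-a^{(t)}$. So $\chi=G_{12}$ and $V$ solve Eq.~(2) with $\varepsilon=1$.
Eq.~(1) implies $\vec S_t=\vec S\wedge\vec S_{xy}+u\vec S_x$, and (11) for the
pair $(t,y)$ becomes
\[
u_t+V_y=\tfrac12\big(|\vec S_y|^2+u^2\big)_x. \tag{12}
\]

A shift of $x$ or $y$ by $2\pi$ multiplies $g$ on the left by
$e^{i\pi\alpha(t)\sigma_3}$ or $e^{i\pi\beta(t)\sigma_3}$, respectively. The
increment of $V$ over an $x$ period is
$-2\pi\alpha'=4\pi\partial_y\langle|\chi|^2\rangle$. Averaging over $y$ gives
$\alpha'=0$. By (12), $\langle V\rangle$ depends only on $t$, and hence
$\beta'=0$ as well. The remaining freedom in $g$ makes $\langle V\rangle=0$
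without changing $g_0=g|_{t=0}$, which we fix once from $\vec S_0$. Now put
\[
\chi(x,y,t)=e^{i\alpha x}\psi(x,y+\alpha t,t)
\]
and shift $V$ in the same way. Then $\psi$ is a periodic solution of Eq.~(2).
Eq.~(10) holds because $e^{-i\alpha x\sigma_3/2}g$ is periodic in $x$. For
analytic $\vec S_0$ the frame $g_0$ is analytic, and so is $\psi_0$.

Conversely, given $\psi$, form $\chi$ and solve $g_t=Wg$ with $g|_{t=0}=g_0$.
The relation $g_x=Gg$ persists, by (5) at $\lambda=0$. The two
quasi-periodicity relations persist by uniqueness for this linear equation. Put
$S=g^{-1}\sigma_3g$ and $u=a^{(y)}$. Eq.~(11) and the reversed gauge
transformation give Eq.~(1), and (12) gives $\langle u\rangle=0$. The two
constructions are mutually inverse. \hfill$\square$

\section{INTEGRALS OF MOTION AND SPECTRAL RIGIDITY}

By (5), $W$ is a periodic solution of $\nabla Z=DU$. Hence $D\Delta=0$, and
the Fourier coefficients of $\Delta$ in $y$ evolve by
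\[
\hat\Delta_k(\lambda,t)=e^{ik\lambda t}\hat\Delta_k(\lambda,0). \tag{13}
\]
Thus $\hat\Delta_0$ generates integrals of motion. For $k\ne0$ the factor in
(13) conflicts with the fixed exponential type of $\Delta$.

\medskip\noindent\textbf{Theorem 1.} \emph{For a periodic solution of
Eq.~(1), or of Eq.~(2) with either sign, on an interval of length $T$, one has
$\hat\Delta_k\equiv0$ whenever $|k|T\ge2\pi$. If $T\ge2\pi$, or if the datum
is real analytic, the discriminant is independent of $y$ and $t$.}

\medskip\noindent\emph{Proof.} By Proposition 1 it is enough to treat Eq.~(2).
The term of order $2p$ in the Picard series of $F_{11}(2\pi)$ is
\[
(-\varepsilon)^p\int_{0<x_1<\dots<x_{2p}<2\pi}e^{i\lambda z}
\prod_{q=1}^p\bar\psi(x_{2q-1})\psi(x_{2q})\,dx_1\cdots dx_{2p},
\]
where $z=\pi-\sum_q(x_{2q}-x_{2q-1})$. The $p$ intervals $(x_{2q-1},x_{2q})$
have total length $\pi-z$, and the other $p+1$ intervals have total length
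$\pi+z$. Take as variables $z$ and the relative lengths within each of the two
groups. The Jacobian is $(\pi+z)^p(\pi-z)^{p-1}$, and the relative lengths
fill a domain of volume $1/(p!(p-1)!)$. Moreover
$x_q=(\pi+z)A_q+(\pi-z)B_q$, where $A_q,B_q\in[0,1]$ do not depend on $z$.
Treating $F_{22}$ in the same way and summing over $p$, we get
\[
\Delta(\lambda)=2\cos\pi\lambda+\int_{-\pi}^{\pi}e^{i\lambda z}K(z)\,dz \tag{14}
\]
with $K$ continuous. For complex $z$ we have $|\Imag x_q|\le|\Imag z|$.
Therefore, if $\psi$ is analytic and bounded in a strip about the real $x$
axis, uniformly in $y$, then $K$ is analytic in a neighbourhood of
$[-\pi,\pi]$, uniformly in $y$.

Extend $K$ by zero, and let $k\neq0$. By (13),
$\hat K_k(z,t)=\hat K_k(z-kt,0)$ almost everywhere. So $\hat K_k(\cdot,0)$ is
supported in
\[
\bigcap_{t\in I}\,[-\pi-kt,\ \pi-kt].
\]
This set has measure zero if $|k|T\ge2\pi$. In every case it omits a
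subinterval of $[-\pi,\pi]$, so an analytic $\hat K_k(\cdot,0)$ vanishes
identically. Finally, $\hat\Delta_0$ is constant in time. \hfill$\square$

\section{ISOSPECTRAL FLOWS}

Fix a discriminant $\Delta(\lambda)$, and let $\Iso$ be the set of smooth
periodic potentials $\psi(x)$ having this discriminant. We use three standard
facts.

(i) $\Iso$ is bounded in every $H^s$, and hence compact in $C^\infty$. Indeed,
$\Delta$ determines the polynomial integrals of the cubic NLSE [3], and for
both signs these bound all Sobolev norms by the Gagliardo--Nirenberg
inequality.

(ii) The zeros of $\Delta'$, called \emph{critical points}, are symmetric
about the real axis. Apart from finitely many, they are simple real points
$\lambda_n=n+o(1)$, $|n|>n_0$, with $|\Delta''(\lambda_n)|\to2\pi^2$. This
follows from (14) and Rouch\'e's theorem; see also [16].

(iii) For $\varepsilon=-1$ all critical points are real and simple [4].

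From now on we assume
\[
\Delta^2-4\ \text{has no multiple zero off the real axis.} \tag{H}
\]
For $\varepsilon=-1$ this follows from (iii). For $\varepsilon=1$, Kappeler,
Lohrmann and Topalov [16] proved that the potentials whose non-real periodic
eigenvalues are simple, and whose real ones are double, are open and dense in
every $H^s$ with integer $s\ge0$. All these potentials satisfy (H).

\subsection{The critical points}

For real $\lambda$ the entry $N_{11}$ is imaginary,
$N_{21}=-\varepsilon\bar N_{12}$, and
\[
\rho=-|N_{11}|^2-\varepsilon|N_{12}|^2. \tag{15}
\]
At a real critical point $\mu$, Eq.~(8) shows that $N_{11}$ vanishes for some
$x$, and there $|N_{12}|^2=|\rho|$. Transfer matrices over one period are
bounded uniformly for real $\lambda$ and $\psi\in\Iso$. Hence
\[
\sup_x|N(x,\mu)|\le C|\rho(\mu)|^{1/2}. \tag{16}
\]

Let $\mu$ be a critical point of multiplicity $m$. If $\rho(\mu)\ne0$, put
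$j=0$. If $\rho(\mu)=0$, then $\mu$ is real by (H), and $\rho$ vanishes there
to order $m+1$. In that case $N$ vanishes at $\mu$ to the exact order
$j=(m+1)/2$. For $\varepsilon=1$ this follows from (15), and for
$\varepsilon=-1$ from $m=1$, (16) and $N^2=\rho$. So $j$ depends only on
$\Delta$, the matrix
\[
\tilde N=(\lambda-\mu)^{-j}N
\]
is holomorphic, and the scalar $\tilde N^2$ does not vanish at $\mu$. At a
non-critical point we put $j=0$ and $\tilde N=N$, which is nonzero by (8).

\subsection{Commuting vector fields}

Define vector fields on the space of potentials by
\[
X(\lambda)=\tfrac i2[\sigma_3,N(\lambda)],\qquad
X_{\mu,l}=\frac1{l!}\,\partial_\lambda^lX(\lambda)\big|_{\lambda=\mu}. \tag{17}
\]
The antilinear automorphism of $sl(2,\mathbb C)$ that fixes $G$ and
$i\sigma_3$ takes $U(\lambda)$ and $N(\lambda)$ to $U(\bar\lambda)$ and
$N(\bar\lambda)$. Thus $X(\bar\lambda)$ is the conjugate of $X(\lambda)$ as a
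complexified vector field. With $\nabla$ taken at $\lambda$ we have
\[
\nabla\frac{N(\nu)}{\nu-\lambda}=X(\nu). \tag{18}
\]
By Sec.~II, $X(\nu)$ preserves $\Delta$, and the derivative of $N(\lambda)$
along it is $[N(\nu),N(\lambda)]/(\nu-\lambda)$. This expression is symmetric
in $\nu$ and $\lambda$, so all the fields (17) commute.

These fields are analytic on $H^s$. They preserve the $L^2$ norm, because
$i\tr(GX)=\partial_xN_{11}$. By $\nabla N=0$ they take bounded sets of $H^s$
to bounded sets of $H^{s+1}$, for $s\ge0$. Consequently, every finite real
combination of them has a global smooth flow on each $H^s$. This flow
preserves $\Iso$ and carries each field (17) into itself.

For a periodic off-diagonal matrix $P(x)$, let $w(P)$ be the zero-mean
primitive of $i\tr(GP)-i\langle\tr GP\rangle$. The recursion operator is
\[
\R P=-i\sigma_3P_x+w(P)[\sigma_3,G]. \tag{19}
\]
Eq.~(2) with $\langle V\rangle=0$ says that $\langle\tr GG_y\rangle=0$ and
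$G_t=\R G_y$. Suppose that $Z$ is periodic and traceless, that
$\langle Z_{11}\rangle=0$, and that $v=\nabla Z$ is off-diagonal. Separating
the diagonal and off-diagonal parts of $\nabla Z$, we find
\[
Z_{11}=w(P),\qquad(\R-\lambda)P=v,\qquad\text{where }P=\tfrac i2[\sigma_3,Z].
\tag{20}
\]
The choice $Z=N-\langle N_{11}\rangle\sigma_3$ gives
$(\R-\lambda)X(\lambda)=-(2\pi i)^{-1}\Delta'(\lambda)[\sigma_3,G]$. Expanding
at a critical point, we obtain on $\Iso$
\[
\R X_{\mu,l}=\mu X_{\mu,l}+X_{\mu,l-1}\quad(j\le l<m),\qquad X_{\mu,j-1}=0.
\tag{21}
\]
For a vector $c_\mu=(c_{\mu,l})_{j\le l<m}$ we write
\[
c_\mu\cdot X_\mu=\sum_lc_{\mu,l}X_{\mu,l},\qquad
(J_\mu c_\mu)_l=\mu c_{\mu,l}+c_{\mu,l+1},\qquad c_{\mu,m}=0.
\]
Then (21) reads $\R(c_\mu\cdot X_\mu)=(J_\mu c_\mu)\cdot X_\mu$. If $\mu$ is
simple and $\rho(\mu)\ne0$, then $c_\mu$ is a number and $J_\mu=\mu$. If $\mu$
is simple and $\rho(\mu)=0$ (a closed gap), there is no term, and we omit such
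points. For $\mu=\lambda_n$ we write $c_n$, $X_n$ and
$\gamma_n=|\rho(\lambda_n)|^{1/2}>0$.

\subsection{Expansion of a tangent vector}

Let $G(y)$ be a smooth curve in $\Iso$. For $\lambda$ near any
$\mu\in\mathbb C$ put
\[
Z_\mu=F_yF^{-1}+F\Gamma F^{-1},\qquad
\Gamma=\frac{[\tilde N_y,E]}{2\tr(E\tilde N)}\bigg|_{x=0}. \tag{22}
\]
Here $E=\tilde N$ if $\mu$ is critical. Otherwise $E$ is any constant
traceless matrix for which the denominator is nonzero. Traceless matrices
satisfy $[[A,E],B]=2A\tr(EB)-2E\tr(AB)$, and isospectrality gives
$\tr(\tilde N_y\tilde N)=0$. Hence $[\Gamma,\tilde N]=\tilde N_y$ at $x=0$. By
(7), $Z_\mu$ is a periodic solution of $\nabla Z=G_y$, holomorphic near $\mu$.

A periodic solution of $\nabla Y=0$ commutes with $M$. If it is traceless and
holomorphic near $\mu$, it therefore equals $f(\lambda)\tilde N$ with $f$
holomorphic. Define
\[
h_\mu=\frac{2\pi i\,\langle(Z_\mu)_{11}\rangle}{\Delta'(\lambda)},\qquad
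c_{\mu,l}=\Res_{\lambda=\mu}\,(\lambda-\mu)^lh_\mu\quad(j\le l<m). \tag{23}
\]
Another choice of $Z_\mu$ changes $h_\mu$ by $f(\lambda)(\lambda-\mu)^{-j}$,
and so does not change $c_\mu$. The automorphism used above gives
$c_{\bar\mu}=\bar c_\mu$. The coefficients are unchanged by a constant phase
in $\psi$, so for a datum they are periodic in $y$.

\medskip\noindent\textbf{Lemma 1.} \emph{With convergence in $L^2$,}
\[
G_y=\lim_{L\to\infty}\sum_{|\mu|<L}c_\mu\cdot X_\mu . \tag{24}
\]
\emph{Moreover $\|c_nX_n\|_{L^2}=O(|n|^{-s})$ for every $s$.}

\medskip\noindent\emph{Proof.} When $\Delta'(\lambda)\neq0$, the matrix
$Z=Z_\mu-h_\mu N$ is the only periodic traceless solution of $\nabla Z=G_y$
with $\langle Z_{11}\rangle=0$. These local expressions therefore define one
meromorphic function of $\lambda$. The poles of $P=\frac i2[\sigma_3,Z]$ lie
at critical points, and the residue at $\mu$ is $-c_\mu\cdot X_\mu$. By (20),
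$(\R-\lambda)P=G_y$.

The operator $\R_0=-i\sigma_3\partial_x$ is self-adjoint with spectrum
$\mathbb Z$, and $\R-\R_0$ is bounded from $H^{-1}$ to $L^2$. If
$\operatorname{dist}(\lambda,\mathbb Z)\ge\frac14$, Fourier series show that
$(\R_0-\lambda)^{-1}$ has norm at most 4 on $L^2$, and norm $O(1/|\lambda|)$
from $L^2$ to $H^{-1}$. For large such $\lambda$ a Neumann series gives
$\|(\R-\lambda)^{-1}\|\le8$. Thus, in $L^2$ and for every $s$,
\[
P(\lambda)=-\sum_{k<s}\frac{\R^kG_y}{\lambda^{k+1}}
+\frac{(\R-\lambda)^{-1}\R^sG_y}{\lambda^s}
=-\sum_{k<s}\frac{\R^kG_y}{\lambda^{k+1}}+O(|\lambda|^{-s}). \tag{25}
\]
Integration over $|\lambda|=L\in\mathbb N+\frac12$, with $s=2$, gives (24).
Integration over $|\lambda-n|=\frac14$ gives the second assertion.
\hfill$\square$

\subsection{Infinitely many flows}

\noindent\textbf{Lemma 2.} \emph{For all $s,k\ge0$ and $\delta>0$, and for
$|n|>n_0$,}
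\[
\gamma_n\le C_s|n|^{-s},\qquad
\sup_{\Iso}\|X_n\|_{H^s}\le C_s|n|^s\gamma_n. \tag{26a}
\]
\emph{The coefficients of an isospectral datum satisfy}
\[
\sup_y|\partial_y^kc_n|\le C_{k,\delta}\,\gamma_n^{-\delta}. \tag{26b}
\]

\noindent\emph{Proof.} Apply Lemma 1 to the curve $e^{iy}\psi$, with
$\psi\in\Iso$. Here we may take $Z_\mu=\frac i2\sigma_3$, so that
$c_n=-\pi/\Delta''(\lambda_n)$. Hence $\|X_n\|_{L^2}$ decays faster than any
power of $n$. By (20), $N_{11}(\lambda_n)=w(X_n)$, so $\|N(\lambda_n)\|_{L^2}$
decays likewise. Since $N^2=\rho$, so does $\gamma_n$. The second bound in
(26a) follows from (16), fact (i) and repeated differentiation of
$N_x=[U,N]$.

For a datum, every $y$ derivative of $F$, $F^{-1}$ and $N$ is bounded
uniformly for real $\lambda$, $0\le x\le2\pi$ and $y\in\mathbb R$. Interpolate
between (16) and a derivative of high order by the Landau--Kolmogorov
inequality. This gives
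$|\partial_y^kN(0,\lambda_n)|\le C_{k,\delta}\gamma_n^{1-\delta/2}$. At
$\lambda_n$ we have $\Gamma=[N_y,N]/4\rho$ with $|\rho|=\gamma_n^2$, and so
$|\partial_y^k\Gamma|\le C_{k,\delta}\gamma_n^{-\delta}$. Now (26b) follows
from (22), (23) and fact (ii). \hfill$\square$

\medskip
In particular, for a datum the series (24) converges absolutely in every $H^s$.

Let $\tau=(\tau_\mu)$ satisfy $\tau_{\bar\mu}=\bar\tau_\mu$ and
$\sum_n|\tau_n||n|^s\gamma_n<\infty$ for all $s$. Let $\Phi^L_\tau$ be the
time-one map of $\sum_{|\mu|<L}\tau_\mu\cdot X_\mu$. The flows commute and
preserve $\Iso$. Therefore (26a) gives, for large $L<L'$,
\[
\sup_{\psi\in\Iso}\|\Phi^{L'}_\tau\psi-\Phi^L_\tau\psi\|_{H^s}
\le C_s\sum_{|\lambda_n|\ge L}|\tau_n||n|^s\gamma_n. \tag{27}
\]
So $\Phi^L_\tau$ converges uniformly to a continuous map
$\Phi_\tau:\Iso\to\Iso$, which commutes with constant phase rotations.

\section{SOLUTION OF THE CAUCHY PROBLEM}

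\noindent\textbf{Theorem 2.} \emph{Let $\psi_0$ be an isospectral datum for
Eq.~(2) satisfying (H), and let $c^0_\mu(y)$ be its coefficients (23). A
periodic solution exists on $I$ if and only if the linear problem}
\[
\partial_tc_\mu=J_\mu\partial_yc_\mu,\qquad c_\mu(y,0)=c^0_\mu(y) \tag{28}
\]
\emph{has a smooth periodic solution on $I$ for each of the finitely many
non-real critical points $\mu$. The solution is then unique, and}
\[
\psi(\cdot,y,t)=\Phi_{\tau(y,t)}\,\psi_0(\cdot,y),\qquad
\tau_\mu(y,t)=\int_0^tJ_\mu c_\mu(y,t')\,dt'. \tag{29}
\]
\emph{The maximal interval of existence has the end points $-T_-$ and $T_+$,
where}
\[
T_\pm=\min_{\Imag\mu>0}\ \frac1{\Imag\mu}\,
\liminf_{k\to+\infty}\frac{-\ln|\hat c^{\,0}_\mu(\mp k)|}{k}\ \in[0,\infty].
\tag{30}
\]
\emph{Here the hat denotes the Fourier coefficient in $y$, and $T_\pm=\infty$
if all critical points are real.}

\medskip
At a simple real critical point, $c_\mu=c^0_\mu(y+\mu t)$ and
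$\tau_\mu=\int_y^{y+\mu t}c^0_\mu$. Thus (29) is a nonlinear d'Alembert
formula. It is the counterpart of the solution $\sum_ne^{inx}f_n(y+nt)$ of
$i\psi_t=\psi_{xy}$. We prove the theorem in five steps.

\subsection{Linearization}

Let $\psi$ be a periodic solution. By (13) it stays in $\Iso$. Let $Z=Z_\mu$
be given by (22) at a critical point; it is smooth in $(y,t)$. Apply $D$ to
$\nabla Z=G_y$ and use (5):
\begin{align*}
\nabla DZ&=\partial_y(\nabla W)+[\nabla W,Z]\\
&=\nabla W_y+[W,\nabla Z]+[\nabla W,Z]=\nabla\big(W_y+[W,Z]\big).
\end{align*}
Hence $DZ=W_y+[W,Z]+f\tilde N$, with $f$ holomorphic in $\lambda$ and
independent of $x$. Take the mean of the $(1,1)$ entry. The first term
contributes nothing, because $\langle V\rangle=0$. Since
$[\sigma_3,W]=-2iG_y$, the second term contributes
\[
\tfrac12\langle\tr([\sigma_3,W]Z)\rangle=-i\langle\tr(Z\nabla Z)\rangle
=-\tfrac i2\langle(\tr Z^2)_x\rangle=0.
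\]
By (8) we are left with $Dh_\mu=f\,(\lambda-\mu)^{-j}$. Multiplying by
$(\lambda-\mu)^l$ with $l\ge j$ and taking the residue, we obtain (28). The
condition of the theorem is therefore necessary.

\subsection{The lifespan}

The solution of (28) is unique, and its Fourier coefficients are
$e^{ikJ_\mu t}\hat c^{\,0}_\mu(k)$. The matrix $J_\mu-\mu$ is nilpotent. So the
norm of this vector is $e^{-kt\Imag\mu}|\hat c^{\,0}_\mu(k)|$, up to a factor
which, with its reciprocal, is bounded by a polynomial in $|kt|$. For real
$\mu$ the solution is smooth for all $t$. For non-real $\mu$, the coefficients
all decay rapidly when $0\le\pm t<T_\pm$, and those of some $\mu$ are
unbounded when $\pm t>T_\pm$. Thus (30) follows from the existence criterion.

\subsection{Existence}

Suppose that (28) is solvable on $I$. Uniqueness for (28) gives
$c_{\bar\mu}=\bar c_\mu$. By (26b), $|\tau_n|\le C|nt|\gamma_n^{-1/2}$, so
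(29) is defined. Put $\psi^L=\Phi^L_{\tau(y,t)}\psi_0(\cdot,y)$. We have
$\partial_y\tau_\mu=c_\mu-c_\mu^0$, and the differential of $\Phi^L_\tau$ is a
bounded operator carrying each $X_{\mu,l}$ into itself. Inserting (24) for
$\partial_yG_0$, we get
\[
G^L_y=\sum_{|\mu|<L}c_\mu\cdot X_\mu+\sum_{|\mu|\ge L}c^0_\mu\cdot X_\mu,
\qquad G^L_t=\sum_{|\mu|<L}(J_\mu c_\mu)\cdot X_\mu,
\]
with all the fields evaluated at $\psi^L$. By (27), $\psi^L\to\psi$ in every
$H^s$, locally uniformly in $(y,t)$. By Lemma 2 the terms of both series are
bounded by $C|n|^{s+1}\gamma_n^{1/2}$, which is summable. Hence $\psi$ is
$C^1$ in $(y,t)$ with values in every $H^s$, and
\[
G_y=\sum_\mu c_\mu\cdot X_\mu(\psi),\qquad
G_t=\sum_\mu(J_\mu c_\mu)\cdot X_\mu(\psi). \tag{31}
\]
Each field preserves the $L^2$ norm, so $\langle\tr GG_y\rangle=0$. By (21),
$G_t=\R G_y$. Thus Eq.~(2) holds. Since $\tau$ is periodic in $y$, the
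solution has the same twist as $\psi_0$.

\subsection{Smoothness}

Work on a closed rectangle in $(y,t)$, with H\"older spaces $C^r$ of
$H^s$-valued functions. Suppose that $\psi\in C^r$ for every $s$, where
$r\ge1$. The map $X_n$ is entire on the complexified $H^s$. Since $\lambda_n$
is real, it is bounded by $C|n|^s$ on bounded sets. By Cauchy's estimates the
same holds for its derivatives, so that $\|X_n(\psi)\|_{C^r}\le C|n|^s$.
Interpolation with (26a), and (26b) with $\delta=1/(4r)$, give
\[
\|X_n(\psi)\|_{C^{r-1/2}}\le C|n|^s\gamma_n^{1/(2r)},\qquad
\|c_n\|_{C^{r-1/2}}\le C|n|^{r+1}\gamma_n^{-1/(4r)}.
\]
As $\gamma_n$ decays faster than any power, both series (31) converge in
$C^{r-1/2}$. Hence $\psi\in C^{r+1/2}$. Starting from $r=1$, we conclude that
$\psi$, and with it $V$, is smooth.

\subsection{Uniqueness}

Let $\psi$ be any periodic solution. By step A its coefficients solve (28), so
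Lemmas 1 and 2 and Eq.~(21) show that it satisfies (31). Fix $y$, and put
$\varphi^L(t)=\Phi^L_{-\tau(y,t)}\psi(\cdot,y,t)\in\Iso$. For large $L$,
\[
\partial_t\varphi^L=\sum_{|\lambda_n|\ge L}\lambda_nc_nX_n(\varphi^L).
\]
By Lemma 2 the right side tends to zero uniformly in every $H^s$. Hence
$\varphi^L(t)\to\psi_0(\cdot,y)$. The maps $\Phi^L_\tau$ converge uniformly on
$\Iso$ to the continuous map $\Phi_\tau$. Therefore
$\psi=\Phi^L_\tau\varphi^L\to\Phi_\tau\psi_0$, which is (29). This completes
the proof of Theorem 2. \hfill$\square$

\section{SOLUTIONS OF THE SPIN SYSTEM}

\subsection{Global solutions}

By the coefficients of an isospectral spin datum we mean those of the datum
$\psi_0$ of Proposition 1. The real shift $\alpha$ affects neither (H) nor
$\Imag\mu$.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $\vec S_0$ be a spin datum
whose discriminant at $y=0$ satisfies (H).}

\emph{a) Eq.~(1) has a periodic solution for all $t\in\mathbb R$ if and only
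if $\vec S_0$ is isospectral and $c^0_\mu$ extends to an entire function of
$y$ for every non-real critical point $\mu$.}

\emph{b) If $\vec S_0$ is real analytic, a periodic solution exists on some
time interval if and only if $\vec S_0$ is isospectral.}

\emph{c) For isospectral data the solution is unique, and its lifespan is
(30). If it is global and $c^0_\mu$ is non-constant for some non-real $\mu$,
then $\max_y\|\vec S_t\|_{L^2}$ grows at least exponentially in one direction
of time.}

\medskip\noindent\emph{Proof.} We use Proposition 1 and Theorems 1 and 2. For
a), the condition $T_+=T_-=\infty$ says that the Fourier coefficients of these
$c^0_\mu$ decay faster than any exponential, that is, that they are entire.
For b), Eqs.~(22) and (23) show that each $c^0_\mu$ is real analytic, so that
$T_\pm>0$. For c), the same formulas give
$|c_\mu(y,t)|\le C\|\psi_y\|_{L^2}$ uniformly on $\Iso$. If
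$\hat c^{\,0}_\mu(k)\ne0$ with $k\ne0$, its last nonzero component is
multiplied by $e^{ik\mu t}$ in the evolution. Finally, $g_t=Wg$ gives
$|\vec S_t|=2|\chi_y|$. \hfill$\square$

\subsection{Breaking of a periodic spin wave}

The elliptic character of (28) at a non-real $\mu$ can be seen in a family
that is verified directly, without (H). Let $\omega>0$, and let $\vartheta(x)$
be a rotating solution of the pendulum equation,
\[
\vartheta''=\omega\sin\vartheta,\qquad
\vartheta(x+2\pi)=\vartheta(x)+2\pi.
\]
Then $\vartheta'^2=\mathcal E-2\omega\cos\vartheta$, where $\mathcal E>2\omega$
is fixed by the period, and
\[
\kappa=\langle\cos\vartheta\rangle=\frac1{2\pi}\int_0^{2\pi}
\frac{\cos\vartheta\,d\vartheta}{\sqrt{\mathcal E-2\omega\cos\vartheta}}>0.
\]
For functions $\xi(y,t)$ and $\eta(y,t)$, evaluate $\vartheta$ at $x+\xi$ and
put
\[
\vec S=(\sin\vartheta\cos\eta,\ \sin\vartheta\sin\eta,\ \cos\vartheta),\qquad
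u=\eta_y(\cos\vartheta-\kappa). \tag{32}
\]
The second equation of (1) holds, and $\langle u\rangle=0$. The two spherical
components of $\vec S_t=\vec S\wedge\vec S_{xy}+u\vec S_x$ are
\[
\xi_t\vartheta'=(u-\eta_y\cos\vartheta)\vartheta',\qquad
\eta_t\sin\vartheta=\xi_y\vartheta''.
\]
They reduce to the Cauchy--Riemann system $\xi_t=-\kappa\eta_y$,
$\eta_t=\omega\xi_y$. Hence (32) is a periodic solution whenever
\[
\sqrt\omega\,\xi+i\sqrt\kappa\,\eta=f\big(y+i\sqrt{\omega\kappa}\,t\big)
\tag{33}
\]
with $f$ holomorphic and $2\pi$-periodic. Here
$|\vec S_y|^2=\xi_y^2\vartheta'^2+\eta_y^2\sin^2\vartheta$, while all
$x$ derivatives of $\vec S$ stay bounded.

For $f(\zeta)=1/(A-e^{-i\zeta})$ with $A>1$, the solution is real analytic up
to the time $T=\ln A/\sqrt{\omega\kappa}$, and $\max|\vec S_y|$ blows up like
$(T-t)^{-2}$. For $f(\zeta)=\exp(e^{-i\zeta})$ the solution is global, and
$\max|\vec S_y|$ grows doubly exponentially.

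\section{SOLUTIONS OF THE (2+1) DIMENSIONAL NLSE}

For $\varepsilon=1$, Theorem 3 holds with $\psi_0$ in place of $\vec S_0$ and
$\psi_y$ in place of $\vec S_t$, by the same proof. In the repulsive case no
spectral hypothesis is needed.

\medskip\noindent\textbf{Theorem 4.} \emph{For $\varepsilon=-1$ and any datum
$\psi_0$, the following are equivalent:}

\emph{a) a periodic solution exists on an interval of length $2\pi$;}

\emph{b) $\psi_0$ is isospectral;}

\emph{c) there is a unique periodic solution for all $t\in\mathbb R$, and each
of its derivatives is bounded on $\mathbb R^3$.}

\noindent\emph{For real analytic data, they are also equivalent to existence
on some interval.}

\medskip\noindent\emph{Proof.} Theorem 1 shows that a) implies b), and gives
the last assertion. Under b), fact (iii) and Theorem 2 give a unique global
solution with $c_\mu=c^0_\mu(y+\mu t)$ for all $\mu$. The constants in (31)
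and in Sec.~VI\,D are then the same on every unit square of the $(y,t)$ plane,
which proves c). Clearly c) implies a). \hfill$\square$

\medskip
For either sign, isospectral data are plentiful. Take any potential
$\psi_*(x)$ satisfying (H), and finitely many smooth periodic functions
$\theta_\mu(y)$ with $\theta_{\bar\mu}=\bar\theta_\mu$. Then
$\psi_0=\Phi_{\theta(y)}\psi_*$ is isospectral, and $c^0_\mu=\theta_\mu'$. To
see the latter, note that by (18) the normalized solution $Z$ of Lemma 1 is
the corresponding combination of $\nu$ derivatives of $N(\nu)/(\nu-\lambda)$.
Its principal parts are unchanged if $N(\nu)$ is replaced by $N(\lambda)$, so
$h_\mu\equiv\sum_l\theta'_{\mu,l}(\lambda-\mu)^{-l-1}$ modulo terms of order
$(\lambda-\mu)^{-j}$. In particular, if $\psi_*$ has a non-real critical
point, every pair $(T_-,T_+)\in[0,\infty]^2$ occurs in (30).

\section{CONCLUSIONS}

The periodic solutions of the M-I equation and of the (2+1) dimensional NLSE
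are governed by the critical points of one Floquet discriminant. A solution
that lives for a time $2\pi$ remains in a single isospectral set. Under (H),
its motion there is a superposition of commuting flows, whose parameters are
transported in $y$ at the real critical points and continued analytically at
the non-real ones. In place of particular theta function solutions, this gives
the general solution (29), with an existence criterion and the lifespan (30).

Two cases are not settled here. First, for the spin system and the attractive
NLSE with a non-real multiple point in the periodic spectrum, we have proved
only Theorem 1. The order of vanishing of $N$ at such a point is not
determined by $\Delta$, so the construction of Sec.~V does not apply. Second,
Theorem 1 leaves room for smooth, non-analytic, non-isospectral solutions that
live for a time less than $2\pi$. We have not determined whether they exist.

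\end{document}
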